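\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\DeclareMathOperator{\tr}{tr}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\sloppy
\title{There is no strongly regular graph with $\mu>m^2$ and $\lambda>Km^{2/3}\mu$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, for an absolute constant $K$, every primitive strongly regular graph with smallest eigenvalue $-m$ and $\mu>m^2$ satisfies $\lambda\le Km^{2/3}\mu$. The bound is sharp up to the value of $K$, as the collinearity graphs of type $E_6$ show. It thus gives the optimal form of Neumaier's claw bound in this range, where the best factor known was linear in $m$. As a consequence, infinitely many parameter sets that pass the standard feasibility tests are not realizable. The idea is to force large cliques beyond the reach of claw counting and then to determine their order almost exactly. No computer is used.
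\end{abstract}

\section{Introduction}

A $k$-regular graph on $v$ vertices is a {\em strongly regular graph} (SRG) with parameters $(v,k,\lambda,\mu)$ if adjacent vertices have $\lambda$ common neighbors and distinct non-adjacent vertices have $\mu$ common neighbors. It is {\em primitive} if it is connected and so is its complement. We write $-m$ for its smallest eigenvalue.

The central problem of the subject is to decide which parameters occur. Few tests apply to all parameter sets. The standard ones are the integrality of the multiplicities, the Krein conditions, the absolute bound and the two bounds of Neumaier \cite{BVM}. A set that passes them has to be attacked on its own. For example, Azarija and Marc \cite{AM} excluded $(75,32,10,16)$ by showing that such a graph has cliques meeting the Delsarte bound, and then running a large computation around these cliques.

Among the general tests, the one that rests on cliques is the {\em claw bound}. Building on Bruck \cite{Bruck} and Bose \cite{Bose}, Neumaier \cite{Neumaier} proved that a primitive SRG with integral $m$ and $\mu\notin\{m(m-1),m^2\}$ has $\lambda\le\frac12m(m-1)(\mu+1)+\mu-m-1$. Koolen, Lv, Markowsky and Park \cite{KLMP}, extending work of Metsch \cite{Metsch}, improved this to
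\begin{equation}\label{eq:klmp}
\lambda\le \tfrac83m(\mu-1)-\tfrac23\mu+3m-\tfrac{10}3\,.
\end{equation}
These proofs find cliques by inclusion-exclusion in the neighborhood of a vertex, following Bose and Laskar \cite{BL}. That method needs $k\mu$ to be at most of the order $\lambda^2$, as does the clique theorem of Babai and Wilmes \cite{BW}. It therefore stops when $\lambda$ is of the order $m\mu$.

In this paper we determine the true order of the factor in front of $\mu$ when $\mu>m^2$. We prove that
$$\lambda\le Km^{2/3}\mu$$
for an absolute constant $K$. The collinearity graph of the geometry $E_{6,1}(q)$ has $\mu>m^2$ and $\lambda\sim m^{2/3}\mu$, so only the constant can be improved. Among the parameters excluded are
\begin{equation}\label{eq:family}
\left(\tfrac12q^3(q^3+1),\ (q+1)(q^3-1),\ q^3+2q^2-q-2,\ 2q(q+1)\right)
\end{equation}
for all large even $q$, although they pass all the tests named above.

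We keep the plan of \cite{AM}, in which one first establishes the cliques of the hypothetical graph and then derives a contradiction from them. Several other ideas have precedents. Greaves, Koolen and Park \cite{GKP} showed that maximal cliques avoid an interval of orders, and Lemma~\ref{lem:grand} is a statement of this kind. Gram inequalities for polynomials in the vertex vectors were used to find $4$-cliques by Bondarenko, Prymak and Radchenko \cite{BPR}. Spectral truncations and their entrywise products were used to find cliques in general graphs by Jin, Milojevi\'c, Tomon and Zhang \cite{JMTZ}. Vertices lying in exactly $m$ large cliques play the role of the Delsarte vertices of \cite{KLMP}.

Section~\ref{sec:prelim} collects the tools and outlines the argument. Section~\ref{sec:cliques} constructs the cliques, and Section~\ref{sec:main} proves the bound. We then discuss its sharpness and its limits.

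\section{Preliminaries}\label{sec:prelim}

Throughout, $X$ is a possible primitive SRG with
\begin{equation}\label{eq:hyp}
\mu>m^2\qquad\text{and}\qquad\lambda>Km^{2/3}\mu\,,
\end{equation}
where $K$ is a sufficiently large absolute constant. We write $f\ll g$ or $g\gg f$ if $f\le Cg$ for an absolute constant $C$ that does not depend on $K$.

Since $\lambda>\mu$, the graph is not a conference graph, so its eigenvalues $k>r>-m$ are integers. Put $\theta=r+m$. We have $k=\mu+rm$ and $\lambda=\mu+r-m$, and the multiplicity of $r$ is
\begin{equation}\label{eq:mult}
\frac{(m-1)k(k+m)}{\mu\theta}\,.
\end{equation}
By \eqref{eq:klmp} we have $\lambda\le3m\mu$. Hence $K\le 3m^{1/3}$, and $m$ is large whenever $K$ is. Neumaier's $\mu$-bound \cite[Theorem 3.1]{Neumaier} states that $\mu\le m^3(2m-3)$, so $\log\mu\ll\log m$. We shall also use
$$\lambda>Km^{8/3},\qquad \frac\lambda2\le\theta\le\lambda,\qquad \lambda-\mu\le\frac km\le\lambda,\qquad \frac{k^2}{2\mu}\le v-k-1\le\frac{k^2}\mu\,.$$

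\subsection{Vertices as vectors}

Let $A$ be the adjacency matrix of $X$ and let $G=A+mI$. This matrix is positive semidefinite, and $G^2=\theta G+\mu J$, where $J$ is the all-ones matrix. We identify the vertices with Euclidean vectors whose Gram matrix is $G$. Thus $\langle x,x\rangle=m$, while for distinct $x,y$ the product $\langle x,y\rangle$ is $1$ or $0$ according as they are adjacent or not.

For a vertex set $S$, let $A_S$ and $G_S$ be the principal submatrices on $S$. Let $e(S)=\tr A_S^2$ and $T(S)=\tr A_S^3$ be the numbers of {\em ordered} edges and triangles in $S$. Triangles are always counted as ordered triples. Put $\sigma(S)=\sum_{x\in S}x$, so that
$$|\sigma(S)|^2=m|S|+e(S)\,.$$

A {\em non-edge} is an ordered pair $(x,x')$ of distinct non-adjacent vertices. We denote the set of its $\mu$ common neighbors by $M(x,x')$, and the set of neighbors of $x$ by $N(x)$.

\begin{lemma}\label{lem:dense}
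If $|S|\ge14\mu$ and $e(S)\ge0.9|S|^2$, then $S$ contains a clique of order at least $0.6|S|$.
\end{lemma}

\begin{proof}
At least $0.6|S|$ vertices of $S$ have $0.75|S|$ or more neighbors in $S$. Any two of them have more than $\mu$ common neighbors, so they are adjacent.
\end{proof}

\subsection{Interlacing}

By interlacing, the eigenvalues of $A_S$ are at least $-m$. The cubes of the negative ones therefore sum to at least $-m\,e(S)$. The largest eigenvalue is at least the average degree, so
\begin{equation}\label{eq:cubes}
\left(\frac{e(S)}{|S|}\right)^3\le\sum_{\gamma>0}\gamma^3\le T(S)+m\,e(S)\,,
\end{equation}
where $\gamma$ runs over the eigenvalues of $A_S$. We shall need to localize triangles in one part of a partition.

\begin{lemma}\label{lem:pinch}
If $S$ is partitioned into $S_1,\dots,S_n$, then $T(S)\le8n^3\sum_iT(S_i)+10n^3m\,e(S)$.
\end{lemma}

\begin{proof}
Let $B=\bigoplus_iA_{S_i}$. By Cauchy--Schwarz, $G_S\le n(B+mI)$ in the semidefinite order. So if the $j$-th largest eigenvalue $\gamma$ of $A_S$ exceeds $2nm$, then the $j$-th largest eigenvalue of $B$ is at least $\gamma/n-m\ge\gamma/2n$. By \eqref{eq:cubes}, the cubes of these $\gamma$ sum to at most $8n^3(\sum_iT(S_i)+m\,e(S))$. The cubes of the other eigenvalues sum to at most $2nm\,e(S)$.
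\end{proof}

\subsection{Approach}

We first show that a maximal clique of $X$ is either small or very close to the Delsarte bound $1+k/m$. The main work is to prove that the large cliques cover almost all edges.

If they do not, then the sets $M(x,x')$ contain many edges. We decompose the space spectrally at each vertex. For non-adjacent vertices the two upper parts are far from parallel, so the edges in $M(x,x')$ are visible in one of the two lower parts. A Cauchy--Schwarz inequality, which is the source of the exponent $2/3$, then shows that $M(x,x')$ has many triangles. These triangles lie in dense subsets, and dense subsets are incompatible with the assumed shortage of large cliques.

Once the cliques are known, $\mu-m^2$ has to be small, and the multiplicity \eqref{eq:mult} cannot be an integer.

\section{Cliques in a SRG with $\lambda>Km^{2/3}\mu$}\label{sec:cliques}

We call a maximal clique of $X$ {\em grand} if it has at least $8\mu$ vertices. An edge is {\em covered} if it lies in a grand clique and {\em stray} otherwise. Let $S(x)$ be the set of vertices joined to $x$ by stray edges, and let $F$ be the set of ordered stray edges. A vertex is {\em good} if it lies in exactly $m$ grand cliques. The aim of this section is the following result.

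\begin{prop}\label{prop:good}
If $X$ exists, then at least half of its vertices are good. Every good vertex $x$ has $|S(x)|\le32m^5/\lambda$.
\end{prop}

\subsection{The order of a grand clique}

For a grand clique $Z$ and $y\notin Z$, let $t_y=t_y(Z)$ be the number of neighbors of $y$ in $Z$. Some vertex of $Z$ is not adjacent to $y$, so $t_y\le\mu$.

\begin{lemma}\label{lem:grand}
Every grand clique $Z$ satisfies
$$\frac km-\frac{32m^4}\lambda\le|Z|-1\le\frac km\qquad\text{and}\qquad\sum_{y\notin Z,\ t_y>2\mu/m}t_y^2\ll m^4\lambda\,.$$
\end{lemma}

\begin{proof}
Put $N=|Z|$, $N'=N+m-1$, $c=\mu N/(k+m)$ and $\delta=1+k/m-N$. The vector $g=G\one_Z$ has the entries $N'$ on $Z$ and $t_y$ elsewhere. Since $Gg=\theta g+\mu N\one$, the vector
$$w=\theta\one_Z-g+c\one$$
lies in the kernel of $G$. Outside $Z$ its entries are $-b_y$, where $b_y=t_y-c$. On $Z$ they equal
$$D=r+1-N+c=\left(1-\frac\mu{k+m}\right)\delta\,.$$
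Now $w$ is orthogonal to $\one$ and to $g$, and $\sum_pw_p\,p=0$. With all sums over $y\notin Z$, this gives
$$\sum b_y=DN,\quad\sum b_yt_y=DNN',\quad\sum b_y^2=DN(N'-c),\quad\sum b_y\,y=D\sigma(Z)\,.$$
As $c\le\mu<N'$, we get $D\ge0$. Hence $0\le\delta\le2D$ and $c\le\mu/m$.

Consider the tensors
$$\Theta=\sum_{y\notin Z}b_y\,y\otimes y\,,\qquad\Psi=\sum_{x\in Z}x\otimes x-\frac{\sigma(Z)\otimes\sigma(Z)}{N'}\,.$$
The entrywise square of $G$ is $G+(m^2-m)I$, and $|\sigma(Z)|^2=NN'$. Therefore
$$|\Theta|^2=(m^2-m)\sum b_y^2+D^2NN'\le DNN'(m^2+D)\,,$$
$$|\Psi|^2=N(m^2+N-1)-2NN'+N^2=N(m-1)^2\,.$$
Moreover $\sum b_yt_y^2=\sum b_y^3+2c\sum b_y^2+c^2\sum b_y\le4\mu DNN'$, so
$$\langle\Theta,\Psi\rangle=\sum b_y\left(t_y-\frac{t_y^2}{N'}\right)\ge DNN'\left(1-\frac{4\mu}{N'}\right)\ge\frac{DNN'}2\,.$$
By Cauchy--Schwarz, $DN'\le4m^2(m^2+D)$. Since $N'\ge8m^2$, it follows that $D\le8m^4/N'\le m^2$. Hence $N\ge k/m-2m^2\ge\lambda/2$, and so $D\le16m^4/\lambda$. This proves the first claim.

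If $t_y>2\mu/m$, then $t_y\le2b_y$. The second claim now follows from $\sum b_y^2\le DNN'\ll m^4\lambda$.
\end{proof}

\begin{lemma}\label{lem:basic}
The following hold.
\begin{itemize}
\item[(a)] A covered edge has at most $3\mu$ common neighbors outside its grand clique. Two grand cliques share at most one vertex.
\item[(b)] Each vertex lies in at most $m$ grand cliques, and there are at most $2mv/\lambda$ grand cliques.
\item[(c)] If $x$ is good, then $|S(x)|\le32m^5/\lambda$. Otherwise $|S(x)|\ge\lambda/2$.
\item[(d)] There are numbers $h(x,y)\ge0$ for $(x,y)\in F$, with $\sum h(x,y)\ll vm^5$, such that $y$ has at least $\lambda-2\mu-h(x,y)$ neighbors in $S(x)$.
\item[(e)] A set $L$ of at least $\lambda/2$ common neighbors of a stray edge contains at least $\lambda^2/80$ non-edges.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:grand}, a grand clique has at least $\lambda-2\mu$ vertices, which gives the first part of (a). Two maximal cliques share at most $\mu$ vertices, so the second part follows from the first.

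Since $\lambda^2>K^2m^{16/3}$, we have $(m+1)(k/m-32m^4/\lambda)>k$. This gives (b). Part (c) follows from Lemma~\ref{lem:grand} and (a).

For (d), let $h(x,y)$ be the sum of $t_y(Z)$ over the grand cliques $Z\ni x$ with $t_y(Z)>2\mu/m$. Then $y$ has at most $2\mu+h(x,y)$ neighbors in $N(x)\setminus S(x)$. By Lemma~\ref{lem:grand}, each grand clique contributes $O(m^4\lambda)$ to $\sum h(x,y)$, and we apply (b).

In (e), the set $L$ contains no clique of order $8\mu$. So $e(L)<0.9|L|^2$ by Lemma~\ref{lem:dense}, and $L$ contains at least $0.1|L|^2-|L|\ge|L|^2/20$ non-edges.
\end{proof}

We shall prove that stray edges are rare.

\begin{prop}\label{prop:stray}
We have $|F|<m^{-1/3}vk$.
\end{prop}

In the next three subsections we assume, for the sake of contradiction, that $|F|\ge m^{-1/3}vk$. This implies
\begin{equation}\label{eq:F}
vk\mu\le|F|\lambda\qquad\text{and}\qquad v\le\frac{2|F|}{m^{2/3}\lambda}\,.
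\end{equation}
Put
$$\Omega=\frac{|F|\lambda^3}m\,.$$
A sum $\sum^*$ runs over all non-edges $(x,x')$. Inside it we write $M=M(x,x')$ and $M'=S(x)\cap S(x')\subseteq M$.

\subsection{Edges among common neighbors}

\begin{lemma}\label{lem:edges}
We have $\sum^*|\sigma(M)|^2\ll|F|\lambda^2$. Moreover $\sum^*|\sigma(M')|^4/|M'|\gg\Omega$, where the terms with $M'=\emptyset$ are omitted.
\end{lemma}

\begin{proof}
The sum $\sum^*e(M)$ counts ordered edges together with a non-edge among their common neighbors. A stray edge contributes at most $\lambda^2$, and a covered edge at most $6\mu\lambda$. Also $\sum^*m\mu\le mvk^2\le vk\mu\lambda$. The first bound follows from \eqref{eq:F}.

For $(y,z)\in F$, Lemma~\ref{lem:basic}(d) gives
$$|S(y)\cap S(z)|\ge\lambda-4\mu-h(y,z)-h(z,y)\,.$$
By \eqref{eq:F} we have $\sum h(y,z)\ll|F|\lambda/K^2$. So $|S(y)\cap S(z)|\ge\lambda/2$ for at least half of the pairs in $F$. Lemma~\ref{lem:basic}(e) then yields $\sum^*e(M')\gg|F|\lambda^2$. On the other hand, $\sum^*|M'|\le\sum_y|S(y)|^2\le k|F|$. By Cauchy--Schwarz,
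$$\sideset{}{^*}\sum\frac{e(M')^2}{|M'|}\gg\frac{|F|\lambda^4}k\ge\Omega\,.$$
\end{proof}

For a vertex $x$ define the operator $Y_xu=\sum_{y\in N(x)}\langle u,y\rangle\,y$. Let $P_x$ be the orthogonal projection onto the sum of its eigenspaces with eigenvalues at most $50\mu$. For $y,z\in N(x)$ put
$$a_x(y,z)=\langle P_xy,z\rangle\,.$$
The matrix $a_x$ arises from $G_{N(x)}$ by replacing every eigenvalue above $50\mu$ with $0$. In particular $0\le a_x\le G_{N(x)}$ and $a_x^2\le G_{N(x)}^2$.

\begin{lemma}\label{lem:angle}
If $(x,x')$ is a non-edge, then $|u|^2\le2|P_xu|^2+2|P_{x'}u|^2$ for every vector $u$.
\end{lemma}

\begin{proof}
Take unit vectors $u\in\ker P_x$ and $u'\in\ker P_{x'}$. The operator $Y_x$ is invertible on $\ker P_x$. With $\alpha_p=\langle Y_x^{-1}u,p\rangle$ we have
$$u=\sum_{p\in N(x)}\alpha_p\,p\,,\qquad\sum\alpha_p^2=\langle Y_x^{-1}u,u\rangle\le\frac1{50\mu}\,.$$
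Write $u=u_0+u_1$, where $u_0$ collects the terms with $p\in M=M(x,x')$. The eigenvalues of $G_M$ are at most $2\mu$, so $|u_0|\le0.2$ and $|u_1|\le1.2$. Decompose $u'=u_0'+u_1'$ in the same way.

The sets $N(x)\setminus M$ and $N(x')\setminus M$ are disjoint, and the bipartite graph between them has maximum degree at most $\mu$. Hence $|\langle u_1,u_1'\rangle|\le\mu/(50\mu)$, and
$$|\langle u,u'\rangle|\le|u_0|+|u_1||u_0'|+0.02<\tfrac12\,.$$
It follows that $(I-P_x)+(I-P_{x'})$ has norm at most $3/2$. Thus $P_x+P_{x'}\ge I/2$.
\end{proof}

For a non-edge $(x,x')$ with $M=M(x,x')$ define
$$E(x,x')=\sum_{(y,z)}\Bigl|\sum_{w\in M}a_x(y,w)\,a_x(z,w)\Bigr|\,,$$
where $(y,z)$ runs over the non-edges in $M$. Put
$$\Phi=\Phi(x,x')=E(x,x')+E(x',x)+\tr G_M^3\,.$$

\begin{lemma}\label{lem:phi}
Every $S\subseteq M$ satisfies $|\sigma(S)|^4\le16|S|\Phi$.
\end{lemma}

\begin{proof}
Let $a$ be the principal submatrix of $a_x$ on $M$. Then
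$$|P_x\sigma(S)|^2=\one_S^ta\one_S\le|S|^{1/2}|a\one_S|\,,\qquad|a\one_S|^2=\sum_{y,z\in S}a^2(y,z)\,.$$
The non-edges contribute at most $E(x,x')$ to the last sum. The diagonal of $a^2$ is non-negative, so the other pairs contribute at most $\tr(a^2G_S)$, where $G_S$ is padded with zeros. By H\"older's inequality for traces,
$$\tr(a^2G_S)\le(\tr a^3)^{2/3}(\tr G_S^3)^{1/3}\le\tr G_M^3\,.$$
Here we used $0\le a\le G_M$ and interlacing. So $|P_x\sigma(S)|^2\le(|S|\Phi)^{1/2}$. The same holds for $x'$, and Lemma~\ref{lem:angle} finishes the proof.
\end{proof}

Taking $S=M'$ and using Lemma~\ref{lem:edges}, we obtain
\begin{equation}\label{eq:lower}
\sideset{}{^*}\sum\Phi\gg\Omega\,.
\end{equation}
We are going to show that this sum is in fact much smaller.

\subsection{Paths among common neighbors}

\begin{lemma}\label{lem:E}
We have $\sum^*E(x,x')\ll K^{-3/2}\,\Omega$.
\end{lemma}

\begin{proof}
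We first bound $\tr a_x^2$. The squares of the eigenvalues of $G_{N(x)}$ sum to $k(\lambda+m^2)$. For a grand clique $Z\ni x$ put $n_Z=|Z|-1$, so that $n_Z\ge\lambda-3\mu$. The normalized indicator vectors of the sets $Z\setminus\{x\}$ are orthonormal, and their Rayleigh quotients are at least $n_Z$.

Apply Jensen's inequality to the convex function $\gamma\mapsto\max(\gamma-50\mu,0)^2$. It shows that the squares of the eigenvalues above $50\mu$ sum to at least
$$\sum_{Z\ni x}(n_Z-50\mu)^2\ge\sum_{Z\ni x}n_Z(\lambda-103\mu)=(k-|S(x)|)(\lambda-103\mu)\,.$$
Hence $\tr a_x^2\le|S(x)|\lambda+104k\mu$. By \eqref{eq:F} we get $\sum_x\tr a_x^2\ll|F|\lambda$.

For $y,z\in N(x)$ define the vector
$$\xi_{x,y,z}=\sum_{w\in N(x)}a_x(y,w)\,a_x(z,w)\,w\,.$$
Expanding the norms gives
$$\sum_{y,z\in N(x)}|\xi_{x,y,z}|^2=\sum_{w,w'\in N(x)}\langle w,w'\rangle\,\bigl(a_x^2(w,w')\bigr)^2\le\tr a_x^4+m\sum_w\bigl(a_x^2(w,w)\bigr)^2.$$
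We have $\tr a_x^4\le(50\mu)^2\tr a_x^2$ and $m\,a_x^2(w,w)\le m(\lambda+m^2)\ll\mu^2$. Therefore
\begin{equation}\label{eq:xi}
\sum_x\sum_{y,z\in N(x)}|\xi_{x,y,z}|^2\ll\mu^2|F|\lambda\,.
\end{equation}

The inner sum in the definition of $E(x,x')$ equals $\langle\xi_{x,y,z},x'\rangle$. Fix $x$ and a non-edge $(y,z)$ in $N(x)$. The vertices $x'$ for which this term occurs belong to $M(y,z)$. Since $G$ has non-negative entries, a signed sum of such vertices has norm at most $|\sigma(M(y,z))|$. Hence
$$\sum_{x'}|\langle\xi_{x,y,z},x'\rangle|\le|\xi_{x,y,z}|\,|\sigma(M(y,z))|\,.$$
Each non-edge $(y,z)$ occurs with $\mu$ vertices $x$. By Cauchy--Schwarz, \eqref{eq:xi} and Lemma~\ref{lem:edges},
$$\sideset{}{^*}\sum E(x,x')\ll\left(\mu^2|F|\lambda\cdot\mu|F|\lambda^2\right)^{1/2}=|F|(\lambda\mu)^{3/2}.$$
By \eqref{eq:hyp}, this is at most $K^{-3/2}\,\Omega$.
\end{proof}

\subsection{Triangles among common neighbors}

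A triangle is {\em heavy} if it lies in no grand clique and has more than $\mu m^{1/10}$ common neighbors. All other triangles are {\em light}. Let $\ell(M)$ be the number of light triangles in $M$.

\begin{lemma}\label{lem:light}
We have $\sum^*\ell(M)\ll m^{-1/10}\,\Omega$.
\end{lemma}

\begin{proof}
Each light triangle is counted once for every non-edge among its common neighbors. At most $|F|\lambda+3\mu vk\ll|F|\lambda$ triangles lie in no grand clique. The light ones among them contribute $O(|F|\lambda\mu^2m^{1/5})$, which is $O(m^{-2/15}\Omega)$ by \eqref{eq:hyp}.

If a triangle lies in a grand clique $Z$, then every non-edge among its common neighbors has an end outside $Z$. So the triangles of $Z$ contribute at most $2\lambda\sum_{y\notin Z}t_y^3$. Split this sum at $t_y=2\mu/m$, and use $\sum t_y\le|Z|k$, $t_y\le\mu$ and Lemma~\ref{lem:grand}. This gives
$$\sum_{y\notin Z}t_y^3\ll\frac{\mu^2\lambda^2}m+\mu m^4\lambda\ll\frac{\mu^2\lambda^2}{m^{2/3}}\,.$$
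By Lemma~\ref{lem:basic}(b) and \eqref{eq:F}, all grand cliques together contribute $O(|F|\lambda\mu^2)$, which is $O(m^{-1/3}\Omega)$.
\end{proof}

Heavy triangles, on the other hand, cannot be dense in any large set.

\begin{lemma}\label{lem:heavy}
If $1\le|R|\le\mu$, then the number of heavy triangles in $R$ is
$$\ll\frac{|R|^3}{\mu m^{1/10}}\left(\mu\log^2m+\frac{m\lambda}{|R|}\right).$$
\end{lemma}

\begin{proof}
The bound is trivial if $|R|<100m$, so assume that $\tau_0=100m/|R|\le1$. For a vertex $w$ of $X$, let $R_w$ be the set of vertices of $R$ that are equal or adjacent to $w$. Put $u(w)=|R_w|/|R|$. Let $u'(w)$ be the minimum of $|R_w\setminus Z|/|R|$ over all grand cliques $Z$, or $u(w)$ if there are none.

A heavy triangle has a vertex outside any given grand clique. So $R_w$ contains at most $3u(w)^2u'(w)|R|^3$ heavy triangles. Every heavy triangle of $R$ lies in more than $\mu m^{1/10}$ of the sets $R_w$. It is therefore enough to prove that
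\begin{equation}\label{eq:uu}
\sum_wu(w)^2u'(w)\ll\mu\log^2m+\frac{m\lambda}{|R|}\,.
\end{equation}

Let $\pi=\sigma(R)/|R|$. Then $|\pi|^2\le2$ and $u(w)\le\langle w,\pi\rangle$. From $G^2=\theta G+\mu J$ we get
$$\sum_wu(w)^2\le\theta|\pi|^2+\mu\ll\lambda\,.$$
So the vertices with $u'(w)<\tau_0$ contribute $O(m\lambda/|R|)$ to \eqref{eq:uu}. The other vertices fall into $O(\log^2m)$ classes of the form
$$U=\{w\mid\tau\le u(w)<1.01\tau,\ \tau'\le u'(w)<2\tau'\}\,,\qquad\tau_0\le\tau,\tau'\le1\,.$$
We claim that every class has $\tau^2\tau'|U|<10^4\mu$, which gives \eqref{eq:uu}.

Suppose that some class violates this. It is non-empty, so $\tau'<2\tau$ and $\tau^3|U|\ge5000\mu$. By Cauchy--Schwarz,
$$(\tau|U|)^2\le\langle\sigma(U),\pi\rangle^2\le2(m|U|+e(U))\,.$$
Hence some $w\in U$ has at least $\tau^2|U|/2-m$ neighbors in $U$.

Each vertex of $R\setminus R_w$ has exactly $\mu$ neighbors in $N(w)$. So at most $100\mu/\tau$ neighbors $w'$ of $w$ have $|R_{w'}\setminus R_w|\ge\tau|R|/100$. The remaining neighbors of $w$ in $U$ form a set $W$ with $|W|\ge\tau^2|U|/4$. In particular
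\begin{equation}\label{eq:W}
\tau'|W|\ge2500\mu\,.
\end{equation}
Every $w'\in W$ has $|R_{w'}\cap R_w|\ge0.99\tau|R|\ge0.98|R_w|$. Since $|R_w|\ge100m$, we obtain
$$\langle\sigma(W),\sigma(R_w)\rangle\ge0.98|W||R_w|\,,\qquad|\sigma(R_w)|^2\le1.01|R_w|^2\,.$$
It follows that $|\sigma(W)|^2\ge0.95|W|^2$, and hence $e(W)\ge0.9|W|^2$.

By Lemma~\ref{lem:dense}, some grand clique $Z$ contains at least $0.6|W|$ vertices of $W$. Each of them has at least $\tau'|R|$ neighbors in $R\setminus Z$, while each vertex of $R\setminus Z$ has at most $\mu$ neighbors in $Z$. So $0.6\,\tau'|W|\le\mu$, contrary to \eqref{eq:W}.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $\Delta_0=\lambda m^{-21/20}$. For every non-edge $(x,x')$ we have
$$\Phi\ll E(x,x')+E(x',x)+m^3\mu+\bigl(\ell(M)+\Delta_0\,e(M)\bigr)\log^{20}m\,.$$
\end{lemma}

\begin{proof}
Note that $\Delta_0\ge m^{3/2}$ and $\tr G_M^3=T(M)+3m\,e(M)+m^3\mu$. So the claim is clear unless $T(M)\ge\Phi/2$, which we now assume.

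We partition $M$ as follows. Start with $M_1=M$. Let $S_i$ consist of the vertices of $M_i$ having at most $2e(M_i)/|M_i|$ neighbors in $M_i$, and put $M_{i+1}=M_i\setminus S_i$. As $|S_i|\ge|M_i|/2$, this produces $n\ll\log m$ parts. By Lemma~\ref{lem:phi}, the maximum degree $\Delta_i$ of the graph induced on $S_i$ satisfies
$$|S_i|\Delta_i^2\le\frac{4e(M_i)^2}{|M_i|}\le64\Phi\,.$$

We may also assume that $\Phi\ge40n^4\Delta_0\,e(M)$. By Lemma~\ref{lem:pinch}, one part $S$ then has $T(S)\ge\Phi/(32n^4)$. Let $\Delta$ be its maximum degree. From $T(S)\le\Delta\,e(M)$ we get $\Delta\ge\Delta_0$. Moreover,
$$T(S)\ge\eta|S|\Delta^2\,,\qquad\text{where }\eta=\frac1{2048\,n^4}\,.$$

We have $T(S)=\sum_{w\in S}e(N(w)\cap S)$, and each term is at most $\Delta^2$. So for at least $\eta|S|/2$ vertices $w\in S$, the set $R=N(w)\cap S$ has $e(R)\ge\eta\Delta^2/2$. By \eqref{eq:cubes}, such a set satisfies
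$$T(R)\ge\eta^3\Delta^3/8-m\Delta^2\,.$$
Now $m\lambda/\Delta\le m^{41/20}\le\mu m^{1/20}$. By Lemma~\ref{lem:heavy}, only $O(m^{-1/20}\Delta^3)$ triangles of $R$ are heavy. Since $m$ is large and $1/\eta\ll\log^4m$, the set $R$ contains at least $\eta^3\Delta^3/16$ light triangles.

A triangle of $S$ lies in at most $\Delta$ of the sets $N(w)\cap S$. Therefore
$$\ell(M)\ge\frac{\eta^4|S|\Delta^2}{32}\ge\frac{\eta^4\,T(S)}{32}\gg\frac\Phi{n^{20}}\,.$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stray}]
We sum Lemma~\ref{lem:upper} over all non-edges. Lemma~\ref{lem:edges} gives $\sum^*\Delta_0\,e(M)\ll m^{-1/20}\Omega$. Furthermore,
$$\sideset{}{^*}\sum m^3\mu\le m^3vk^2\le m^{13/3}|F|\lambda\le K^{-2}\,\Omega\,.$$
Together with Lemmas~\ref{lem:E} and~\ref{lem:light}, this yields
$$\sideset{}{^*}\sum\Phi\ll\left(K^{-3/2}+m^{-1/20}\log^{20}m\right)\Omega\,.$$
For large $K$, and hence large $m$, this contradicts \eqref{eq:lower}.
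\end{proof}

\subsection{Good vertices}

\begin{proof}[Proof of Proposition~\ref{prop:good}]
The second statement is Lemma~\ref{lem:basic}(c). By Proposition~\ref{prop:stray}, at most $v/4$ vertices $x$ have $|S(x)|>4m^{-1/3}k$. By Lemma~\ref{lem:basic}(d) and $\lambda^2>K^2m^5$, at most $v/4$ vertices $x$ have $\sum_yh(x,y)>\lambda^2/100$. We show that every other vertex $x$ is good.

Suppose that $x$ is not good, and put $s=|S(x)|$. Then $\lambda/2\le s\le4m^{2/3}\lambda$, and
$$e(S(x))\ge(\lambda-2\mu)s-\lambda^2/100\ge0.9\lambda s\,.$$
A vertex of $S(x)$ has at most $\lambda$ neighbors in $S(x)$, so at least $s/2$ of them have at least $\lambda/2$. By Lemma~\ref{lem:basic}(e), each of these is adjacent to both ends of at least $\lambda^2/80$ non-edges in $S(x)$.

Every non-edge is counted at most $\mu$ times, whence $s\lambda^2/160\le\mu s^2$. Thus $s>Km^{2/3}\lambda/160$, which is impossible for $K\ge640$.
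\end{proof}

\section{Main result}\label{sec:main}

Two good vertices that are not adjacent have at most $m^2$ common neighbors on their grand cliques. Since they have few stray edges, $\mu$ cannot be much larger than $m^2$.

\begin{lemma}\label{lem:j}
The positive integer $j=\mu-m^2$ satisfies $j\le m^{2/3}$.
\end{lemma}

\begin{proof}
Let $W$ be the set of good vertices. It contains at least $|W|(v/2-k-1)\ge|W|v/4$ non-edges. Let $(x,x')$ be one of them. A grand clique through $x$ and a grand clique through $x'$ are distinct, so they share at most one vertex. Hence at least $j$ common neighbors of $x$ and $x'$ lie in $S(x)\cup S(x')$.

By Proposition~\ref{prop:good}, at most $32km^5/\lambda$ paths of length two start at a given good vertex with a stray edge. Therefore
$$\frac{j|W|v}4\le2|W|\cdot\frac{32km^5}\lambda\,.$$
Using $v\ge k^2/(2\mu)$, $k\ge m\lambda/2$ and \eqref{eq:hyp}, we get
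$$j\le\frac{1024\,\mu m^4}{\lambda^2}\le\frac{1024\,m^{8/3}}{K^2\mu}\le m^{2/3}\,.$$
\end{proof}

\begin{theorem}\label{thm:main}
The graph $X$ does not exist. That is, there is an absolute constant $K$ such that every primitive SRG with smallest eigenvalue $-m$ and $\mu>m^2$ satisfies
$$\lambda\le Km^{2/3}\mu\,.$$
\end{theorem}

\begin{proof}
The number \eqref{eq:mult} is an integer, so $\theta$ divides $(m-1)k(k+m)$. We have
$$k=\mu+(\theta-m)m\equiv j\pmod\theta\,.$$
Hence $\theta$ divides the positive integer $(m-1)j(j+m)$, which is at most $2m^{8/3}$ by Lemma~\ref{lem:j}. But $\theta\ge\lambda/2>Km^{8/3}/2$, a contradiction.
\end{proof}

\section{Numerical aspects}

\subsection{Sharpness}

For every prime power $q$, the collinearity graph of $E_{6,1}(q)$ is a primitive SRG, see \cite{BVM}. It has
$$m=q^3+1,\qquad\mu=(q^3+1)\frac{q^4-1}{q-1},\qquad\lambda=q^2(q^2+1)\frac{q^5-1}{q-1}+q-1\,.$$
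Thus $\mu-m^2=m(q^2+q)>0$, and $\lambda/(m^{2/3}\mu)\to1$ as $q\to\infty$. So the factor $m^{2/3}$ in Theorem~\ref{thm:main} cannot be replaced by any function of smaller order.

The hypothesis $\mu>m^2$ cannot be weakened to $\mu\ge m^2$. Indeed, block graphs of Steiner systems with blocks of size $m$ have $\mu=m^2$ and arbitrarily large $\lambda$.

\subsection{An excluded family}

The parameters \eqref{eq:family} have $m=q+1$ and $r=q^3-2q-1$, and they satisfy the counting identity $k(k-\lambda-1)=(v-k-1)\mu$. The multiplicity of $r$ is $q^2(q^2+q+1)/2$, which is an integer for even $q$.

For large $q$ the remaining tests hold with room to spare. The two Krein conditions are
$$(r+1)(k+r-2rm)\le(k+r)(m-1)^2,\quad(m-1)(2rm+m-k)\le(k-m)(r+1)^2\,.$$
In the first, the left side is negative. In the second, the two sides are of the orders $q^5$ and $q^{10}$. The absolute bound compares $v\sim q^6/2$ with a quantity of order $q^8$. The $\mu$-bound holds as $\mu\sim2m^2$, and the claw bounds hold as $\lambda\sim m\mu/2$.

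However, $\mu>m^2$ and $\lambda/(m^{2/3}\mu)\sim q^{1/3}/2$. By Theorem~\ref{thm:main}, only finitely many of these parameter sets are realizable.

\section{Final remarks}

We have found the optimal exponent in the claw bound for $\mu>m^2$. Two features made this possible. Cliques were produced by spectral inequalities on the sets of common neighbors, with no counting of claws. Their order was then determined to within $O(m^4/\lambda)$, which is accurate enough for a divisibility argument to handle even $\mu=m^2+1$.

The result has clear limits. The constant $K$ is effective but very large, so the theorem decides none of the small open cases listed in \cite{AM}. It says nothing about $\mu\le m^2$. In particular it does not improve the completion theorem for nets \cite{Bruck,Metsch,Further}, where $\mu=m(m-1)$. Finally, the extremal graphs have $\mu\sim m^2$, and we do not know whether a stronger bound holds when $\mu/m^2$ is large.

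\begin{thebibliography}{99}

\bibitem{AM} J. Azarija and T. Marc, There is no $(75,32,10,16)$ strongly regular graph, arXiv preprint, 2015.

\bibitem{BW} L. Babai and J. Wilmes, Asymptotic Delsarte cliques in distance-regular graphs, {\em J. Algebraic Combin.} 43 (2016), 771--782.

\bibitem{BPR} A. V. Bondarenko, A. Prymak and D. Radchenko, Non-existence of $(76,30,8,14)$ strongly regular graph, {\em Linear Algebra Appl.} 527 (2017), 53--72.

\bibitem{Bose} R. C. Bose, Strongly regular graphs, partial geometries and partially balanced designs, {\em Pacific J. Math.} 13 (1963), 389--419.

\bibitem{BL} R. C. Bose and R. Laskar, A characterization of tetrahedral graphs, {\em J. Combin. Theory} 3 (1967), 366--385.

\bibitem{BVM} A. E. Brouwer and H. Van Maldeghem, {\em Strongly Regular Graphs}, Cambridge University Press, 2022.

\bibitem{Bruck} R. H. Bruck, Finite nets. II. Uniqueness and imbedding, {\em Pacific J. Math.} 13 (1963), 421--457.

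\bibitem{Further} A further improvement of Bruck's completion theorem, arXiv:2612.49618.

\bibitem{GKP} G. R. W. Greaves, J. H. Koolen and J. Park, Improving the Delsarte bound, arXiv:2012.09391.

\bibitem{JMTZ} Z. Jin, A. Milojevi\'c, I. Tomon and S. Zhang, From small eigenvalues to large cuts, and Chowla's cosine problem, arXiv preprint, 2025.

\bibitem{KLMP} J. H. Koolen, C. Lv, G. Markowsky and J. Park, An improved bound for strongly regular graphs with smallest eigenvalue $-m$, {\em Combinatorica} 46 (2026), article 34; arXiv:2506.04964.

\bibitem{Metsch} K. Metsch, Improvement of Bruck's completion theorem, {\em Des. Codes Cryptogr.} 1 (1991), 99--116.

\bibitem{Neumaier} A. Neumaier, Strongly regular graphs with smallest eigenvalue $-m$, {\em Arch. Math.} 33 (1979), 392--400.

\end{thebibliography}

\end{document}
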